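\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bse}{\boldsymbol e}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\bvartheta}{\boldsymbol\vartheta}
\newcommand{\E}{\mathbf E}
\newcommand{\wass}{\mathsf W}
\newcommand{\Mav}{M_{\mathsf{av}}}
\newcommand{\Mmax}{M_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An Elementary Proof of the Average-Smoothness Guarantee\\
for Langevin Monte Carlo}
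\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalalyan and Karagulyan proved that, for a strongly log-concave target, the
Wasserstein error of Langevin Monte Carlo is controlled by the average of the
coordinate-wise smoothness constants of the potential. We prove their theorem,
with the same constants and the same range of step sizes, without the Langevin
diffusion. Its place is taken by one accept/reject step of the random walk
Metropolis algorithm, which preserves the target by an evident symmetry. The
argument uses no Brownian motion, no stochastic differential equation and no
entropy. Shortening the Metropolis proposal also yields a slightly smaller
constant, which is optimal in the one-step bound as the step size tends to zero.
\end{abstract}

\section{Introduction}

Many computations in statistics and machine learning require samples from a
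density $\pi\propto e^{-f}$ on $\mathbb R^p$. Langevin Monte Carlo (LMC) produces
approximate samples by alternating a gradient step on $f$ with the addition of
Gaussian noise. When $f$ is strongly convex and smooth, its error admits explicit
bounds in Wasserstein distance. Dalalyan and Karagulyan \cite{DK26} showed that
the discretization term in these bounds can be expressed through an average $\Mav$
of coordinate-wise smoothness constants, which may be far smaller than the
Lipschitz constant $\Mmax$ of $\nabla f$.

The algorithm and the theorem involve only finite-dimensional random vectors. The
known proof, however, passes through the Langevin diffusion. It needs the solution
of a stochastic differential equation, the theorem that this solution leaves $\pi$
invariant, and a comparison of two processes along their paths.

This paper shows that all three can be dispensed with. Take $\bY\sim\pi$ coupled
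with a random vector $\bZ$, and add a small Gaussian increment to $\bZ$. Offer the
same increment to $\bY$, and let $\bY$ accept or reject it by the Metropolis rule,
so that its law remains $\pi$. The difference $\bZ-\bY$ changes only upon
rejection. The first-order term of the rejection probability then gives the one
estimate for which the diffusion was needed.

\subsection{Contributions and overview}

The main contribution is a self-contained proof of both claims of
\cite[Theorem~1]{DK26}. Its only probabilistic construction is the accept/reject
step just described. Beyond the definition of the Wasserstein distance, its
triangle inequality and the existence of optimal couplings, it relies on calculus
and dominated convergence.

As a by-product, the constant $\Mav+m$ of the theorem, where $m$ is the strong
convexity parameter, can be lowered to $\Mav+m\min(1,mh/6)$ at step size $h$.

\subsection{Related work}

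Wasserstein bounds for LMC were obtained in \cite{D17,DK19,DM19} by coupling the
algorithm with the diffusion. Durmus, Majewski and Miasojedow \cite{DMM19} improved
their dependence on $\Mmax/m$ using the theory of gradient flows of probability
measures \cite{AGS08}. They treat the gradient step and the noise step separately,
as does Wibisono \cite{W18}, and so do we. The closest work is \cite{DK26}. We take
from it the statement, the idea of applying strong convexity between the partially
perturbed iterate and a sample from $\pi$, and the coordinate-by-coordinate bound
in Lemma~\ref{lem:smooth}.

Later papers refine the bounds in other directions. For $f\in C^2$ and
$h\leqslant1/\Mmax$, Pedrotti and Whalley \cite{PW26} bound the asymptotic
Wasserstein bias by $6h\Mmax\sqrt{p/m}$, using the diffusion and the spectral
calculus of its generator. This is of better order in $h$, but it involves $\Mmax$
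and does not contain the one-step inequality proved here. Xin and Zhang \cite{XZ26}
develop a distribution-weighted version of average smoothness for Moreau--Yosida
regularized potentials.

The accept/reject rule is that of Metropolis et al.\ \cite{M53}. That its rejections
generate the Langevin drift is the classical computation behind the diffusion
limits of Gelfand and Mitter \cite{GM91} and of Roberts, Gelman and Gilks
\cite{RGG97}. We use this computation for one step and need no limit process. A
Metropolis step also serves as a proof device in Bach and Saremi \cite{BS25}, who
bound the bias of a sampler on the hypercube. We are not aware of an earlier proof
of Theorem~\ref{th:1} along these lines.

\subsection{Organization of the paper}

Section~\ref{sec:result} states the theorem and compares the available arguments.
Section~\ref{sec:proof} derives it from two lemmas, and Section~\ref{sec:sharp}
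gives the smaller constant. After the conclusion in Section~\ref{sec:concl}, the
remaining proofs appear in Section~\ref{sec:postponed}.

\subsection{Notation and conventions}

We write $\|\cdot\|$ for the Euclidean norm, $\bse_1,\dots,\bse_p$ for the canonical
basis of $\mathbb R^p$, $a_+=\max(a,0)$ and $\pi(f)=\int f\,d\pi$. The symbol $\pi$
stands for both the target and its density. The squared Wasserstein distance
$\wass_2^2(\mu,\pi)$ is the infimum of $\E\|\bZ-\bY\|^2$ over pairs with $\bZ\sim\mu$
and $\bY\sim\pi$. The infimum is attained \cite[Theorem~4.1]{V09}, and a minimizing
pair is called an optimal coupling. A random vector appearing as an argument of
$\wass_2$ stands for its law.

The upper right derivative of a function $u$ is
$D^+u(s)=\limsup_{\delta\downarrow0}\{u(s+\delta)-u(s)\}/\delta$. We use the
following fact from calculus:
\begin{equation}\label{eq:dini}
 \text{if $u$ is continuous on $[0,h]$ and $D^+u\leqslant0$ on $[0,h)$, then }
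 u(h)\leqslant u(0).
\end{equation}
(For every $\varepsilon>0$, the function $u(s)-\varepsilon s$ can attain its
minimum only at $h$.)

\section{Upper bound for Langevin Monte Carlo}\label{sec:result}

Given a step size $h$ and independent standard Gaussian vectors $\bxi_k$, also
independent of $\bvartheta_0$, the LMC iterates are
\[
 \bvartheta_{k+1}=\bvartheta_k-h\nabla f(\bvartheta_k)+\sqrt{2h}\,\bxi_k .
\]
We denote the law of $\bvartheta_k$ by $\nu_k$. The potential is $m$-strongly convex
with $\Mmax$-Lipschitz gradient, where $0<m\leqslant\Mmax$. Thus, for all
$\bx,\by\in\mathbb R^p$,
\begin{equation}\label{eq:ass}
 \frac m2\|\by-\bx\|^2\leqslant f(\by)-f(\bx)-\nabla f(\bx)^\top(\by-\bx)
 \leqslant\frac{\Mmax}2\|\by-\bx\|^2 .
\end{equation}
Let $M_j$ be the smallest number such that
\begin{equation}\label{eq:Mj}
 f(\bx+a\bse_j)\leqslant f(\bx)+a\,\partial_jf(\bx)+\frac{M_j}2a^2
 \qquad\text{for all }\bx\in\mathbb R^p,\ a\in\mathbb R,
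\end{equation}
and put $\Mav=(M_1+\dots+M_p)/p$. Initial points are taken square-integrable, since
their distance to $\pi$ is otherwise infinite. Under \eqref{eq:ass}, $\pi$ has
moments of all orders, $f$ grows at most quadratically and $\nabla f$ at most
linearly. All expectations below are therefore finite.

\subsection{The main result for constant step size}

\begin{theorem}[{\cite[Theorem~1]{DK26}}]\label{th:1}
Suppose that \eqref{eq:ass} holds. Let $\bvartheta\sim\nu$ be independent of
$\bxi\sim\mathcal N(0,\mathbf I_p)$, and let $\nu^+$ be the law of
$\bvartheta-h\nabla f(\bvartheta)+\sqrt{2h}\,\bxi$. For all $h\geqslant0$,
\begin{equation}\label{eq:local}
 \wass_2^2(\nu^+,\pi)\leqslant\frac{1-mh}{1+mh}\,\wass_2^2(\nu,\pi)
 +\frac{(\Mav+m)h^2p}{1+mh}
 +\frac{h^2(h\Mmax-1)}{1+mh}\,\E\|\nabla f(\bvartheta)\|^2 .
\end{equation}
If $0\leqslant h\leqslant1/\Mmax$, then for all $k\geqslant0$,
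\begin{equation}\label{eq:global}
 \wass_2^2(\nu_k,\pi)\leqslant e^{-2mkh}\,\wass_2^2(\nu_0,\pi)
 +\frac{(\Mav+m)hp}{2m}.
\end{equation}
\end{theorem}

\subsection{Comparison with prior work}

The gradient step is handled by the usual inequalities of convex optimization, and
the difficulty lies in the noise step. Table~\ref{tab} lists what each argument
uses there. Relative to \cite{DK26}, Lemma~\ref{lem:rej} below replaces the
construction of the diffusion, its invariance theorem, the pathwise estimate
(Lemma~4 there) and the Gaussian perturbation lemma deduced from it (Lemma~1
there).

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llc@{}}
\toprule
Proof & Tool for the noise step & Last term in \eqref{eq:global}\\
\midrule
\cite{DMM19} & Heat flow as the Wasserstein gradient flow of entropy
 & $2\Mmax hp/m$\\
\cite{DK26} & Stationary Langevin diffusion, compared pathwise
 & $(\Mav+m)hp/(2m)$\\
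This paper & One accept/reject step
 & $(\Mav+m)hp/(2m)$\\
\bottomrule
\end{tabular}
\caption{Three treatments of the Gaussian noise in LMC.}\label{tab}
\end{table}

\section{An elementary proof of Theorem~\ref{th:1}}\label{sec:proof}

We first perform the gradient step and then increase the variance of the noise.
Set $\bg=\nabla f(\bvartheta)$, $\bX=\bvartheta-h\bg$ and, for $s\geqslant0$,
\[
 \bX_s=\bX+\sqrt{2s}\,\bxi,\qquad w(s)=\wass_2^2(\bX_s,\pi).
\]
Then $w(h)=\wass_2^2(\nu^+,\pi)$. The function $w$ is continuous, because the
triangle inequality gives
$|\sqrt{w(s)}-\sqrt{w(t)}|\leqslant\sqrt{2p}\,|\sqrt s-\sqrt t|$. Two lemmas, proved
in Section~\ref{sec:postponed}, describe the effect of the noise.

\begin{lemma}[Rejection lemma]\label{lem:rej}
For all $s\geqslant0$ and $\delta>0$,
\begin{align}
 w(s+\delta)-w(s)&\leqslant2p\delta,\label{eq:rejA}\\
 D^+w(s)+mw(s)&\leqslant2\{\E f(\bX_s)-\pi(f)\}.\label{eq:rejB}
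\end{align}
\end{lemma}

\begin{lemma}[Smoothing lemma]\label{lem:smooth}
For all $s\geqslant0$, we have $\E f(\bX_s)\leqslant\E f(\bX)+\Mav ps$.
\end{lemma}

Consider $\Phi(s)=(1+ms)w(s)$. By \eqref{eq:rejA},
\[
 \frac{\Phi(s+\delta)-\Phi(s)}\delta
 \leqslant mw(s+\delta)+\frac{w(s+\delta)-w(s)}\delta+2mps .
\]
Letting $\delta\downarrow0$ and using \eqref{eq:rejB} and Lemma~\ref{lem:smooth},
we find
\[
 D^+\Phi(s)\leqslant2\{\E f(\bX)-\pi(f)\}+2(\Mav+m)ps .
\]
By \eqref{eq:dini}, applied to $\Phi$ minus a primitive of the right-hand side,
\begin{equation}\label{eq:noise}
 (1+mh)\,\wass_2^2(\nu^+,\pi)\leqslant
 \wass_2^2(\bX,\pi)+2h\{\E f(\bX)-\pi(f)\}+(\Mav+m)h^2p .
\end{equation}

For the gradient step, let $(\bvartheta,\bY)$ be an optimal coupling of $\nu$ and
$\pi$. Expanding a square and using each side of \eqref{eq:ass} once, we get
\begin{align*}
 \|\bX-\bY\|^2&=\|\bvartheta-\bY\|^2+2h\,\bg^\top(\bY-\bvartheta)+h^2\|\bg\|^2,\\
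 2h\{f(\bvartheta)-f(\bY)\}&\leqslant
 -mh\|\bvartheta-\bY\|^2-2h\,\bg^\top(\bY-\bvartheta),\\
 2h\{f(\bX)-f(\bvartheta)\}&\leqslant h^2(h\Mmax-2)\|\bg\|^2 .
\end{align*}
Add these three lines and take expectations. The first two terms on the right of
\eqref{eq:noise} are then seen to total at most
$(1-mh)\wass_2^2(\nu,\pi)+h^2(h\Mmax-1)\E\|\bg\|^2$. This is \eqref{eq:local}.

Finally, let $h\leqslant1/\Mmax$, and put $\rho=(1-mh)/(1+mh)$ and
$b=(\Mav+m)hp/(2m)$. The last term of \eqref{eq:local} is nonpositive, so
\[
 \wass_2^2(\nu_{k+1},\pi)\leqslant\rho\,\wass_2^2(\nu_k,\pi)+(1-\rho)b .
\]
Since $0\leqslant\rho\leqslant e^{-2mh}$, induction on $k$ gives
\eqref{eq:global}.\qed

\begin{remark}
Inequality \eqref{eq:rejB} is not new in itself. It is an infinitesimal form of
\cite[Lemma~1]{DK26}, and it also follows from the variational inequality for the
heat flow \cite{AGS08} combined with Talagrand's transport inequality. The
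simplification lies in its direct proof. That proof chooses a new optimal coupling
for each $s$, so it does not exhibit a single coupling over the whole step. Nor
does it give the Kullback--Leibler bounds of \cite{DMM19}.
\end{remark}

\section{A smaller constant from a shorter proposal}\label{sec:sharp}

In Lemma~\ref{lem:rej}, the sample from $\pi$ either stays in place or is offered
the full Gaussian increment. Offering it a suitable fraction of the increment does
slightly better. This refinement is not needed for Theorem~\ref{th:1}.

\begin{proposition}\label{prop}
Both claims of Theorem~\ref{th:1} remain true when $\Mav+m$ is replaced by
$\Mav+m\min(1,mh/6)$.
\end{proposition}

The new constant tends to $\Mav$ as $h\to0$, and this limit cannot be improved in
\eqref{eq:local}. Indeed, take $f(\bx)=\bx^\top\mathbf A\bx/2$ with $\mathbf A$
positive definite, and $\nu=\pi$. Then
$\E\|\nabla f(\bvartheta)\|^2=\operatorname{tr}\mathbf A=p\Mav$. With a constant $C$
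in place of $\Mav+m$ and $h>0$, the right-hand side of \eqref{eq:local} is negative
unless $C\geqslant(1-h\Mmax)\Mav$.

\section{Conclusion}\label{sec:concl}

The average-smoothness guarantee for LMC follows from the first-order behavior of
a Metropolis rejection probability together with the inequalities \eqref{eq:ass}
and \eqref{eq:Mj}. Consequences of the one-step bound, such as the variable
step-size result of \cite{DK26}, therefore do not depend on the diffusion either.
It would be interesting to know whether the bias bound of order $h$ in \cite{PW26}
has a similarly elementary proof.

\section{Postponed proofs}\label{sec:postponed}

\subsection{Proofs of the lemmas used for Theorem~\ref{th:1}}

\begin{proof}[Proof of Lemma~\ref{lem:rej}]
Let $(\bZ,\bY)$ be an optimal coupling of the law of $\bX_s$ and $\pi$, and let
$\bfeta\sim\mathcal N(0,\mathbf I_p)$ be independent of it. With
$\tau=\sqrt{2\delta}$, the vector $\bZ+\tau\bfeta$ has the law of $\bX_{s+\delta}$.
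Given $(\bZ,\bY,\bfeta)$, set $\bY'=\bY$ with some probability $r$ (rejection), and
$\bY'=\bY+\tau\bfeta$ otherwise. The difference $\bZ+\tau\bfeta-\bY'$ equals
$\bZ-\bY+\tau\bfeta$ upon rejection and $\bZ-\bY$ otherwise. Hence, whenever
$\bY'\sim\pi$,
\begin{equation}\label{eq:quot}
 \frac{w(s+\delta)-w(s)}\delta\leqslant
 \E\Big[\frac{4r}\tau\,\bfeta^\top(\bZ-\bY)+2r\|\bfeta\|^2\Big].
\end{equation}
The choice $r=1$ gives \eqref{eq:rejA}.

Next take the Metropolis rule $r=(1-e^{f(\bY)-f(\bY+\tau\bfeta)})_+$. An accepted
move from $\by$ to $\by'$ has joint density
$\min\{\pi(\by),\pi(\by')\}\,\varphi(\by'-\by)$, where $\varphi$ is the density of
$\tau\bfeta$. This is symmetric in $(\by,\by')$, and $\bY'=\bY$ upon rejection, so
$\bY'\sim\pi$. As $\tau\downarrow0$,
\[
 \frac r\tau\longrightarrow\big(\bfeta^\top\nabla f(\bY)\big)_+,
 \qquad\text{with}\qquad
 0\leqslant\frac r\tau\leqslant\|\bfeta\|\,\|\nabla f(\bY)\|+\Mmax\|\bfeta\|^2
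 \quad\text{for }\tau\leqslant1,
\]
where the bound comes from $1-e^{-a}\leqslant a$ and \eqref{eq:ass}. The vectors
$\nabla f(\bY)$ and $\bZ-\bY$ are square-integrable and independent of $\bfeta$, so
dominated convergence applies in \eqref{eq:quot} and yields
\begin{equation}\label{eq:limit}
 D^+w(s)\leqslant
 4\,\E\big[\big(\bfeta^\top\nabla f(\bY)\big)_+\,\bfeta^\top(\bZ-\bY)\big]
 =2\,\E\big[\nabla f(\bY)^\top(\bZ-\bY)\big].
\end{equation}
For the equality, average over $\pm\bfeta$ using $a_+-(-a)_+=a$, and recall that
$\E[\bfeta\bfeta^\top]=\mathbf I_p$. By strong convexity, the last expression is at
most $2\E[f(\bZ)-f(\bY)]-m\E\|\bZ-\bY\|^2$, which proves \eqref{eq:rejB}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
If $\bV$ is square-integrable and independent of $\xi_j$, then \eqref{eq:Mj} gives
$\E f(\bV+\sqrt{2s}\,\xi_j\bse_j)\leqslant\E f(\bV)+M_js$. Starting from $\bX$, add
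the $p$ coordinates of $\sqrt{2s}\,\bxi$ one after another.
\end{proof}

\subsection{Proof of the smaller constant stated in Proposition~\ref{prop}}

In the proof of Lemma~\ref{lem:rej}, let the proposal be $\bY+\alpha\tau\bfeta$ with
$0<\alpha\leqslant1$, and let $r$ be its Metropolis rejection probability. The
difference $\bZ-\bY$ now changes by $\tau\bfeta$ upon rejection and by
$(1-\alpha)\tau\bfeta$ otherwise. Since $\E[\bfeta^\top(\bZ-\bY)]=0$, the right-hand
side of \eqref{eq:quot} becomes
\[
 \E\Big[\frac{4\alpha r}\tau\,\bfeta^\top(\bZ-\bY)
 +2\alpha(2-\alpha)r\|\bfeta\|^2\Big]+2(1-\alpha)^2p .
\]
Here $r/\tau\to\alpha(\bfeta^\top\nabla f(\bY))_+$ under the same domination. The
computation in \eqref{eq:limit} and strong convexity give
\[
 D^+w(s)\leqslant\alpha^2\big[2\{\E f(\bX_s)-\pi(f)\}-mw(s)\big]+2(1-\alpha)^2p .
\]
Choose $\alpha=(1+ms)^{-1/2}$. As $D^+\Phi(s)=mw(s)+(1+ms)D^+w(s)$ and
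$\sqrt{1+ms}-1\leqslant ms/2$, Lemma~\ref{lem:smooth} implies
\[
 D^+\Phi(s)\leqslant2\{\E f(\bX)-\pi(f)\}+2\Mav ps+\tfrac12m^2s^2p .
\]
By \eqref{eq:dini}, inequality \eqref{eq:noise} holds with $\Mav+m^2h/6$ in place of
$\Mav+m$. The rest of Section~\ref{sec:proof} applies unchanged, and we keep the
smaller of the two constants.\qed

\end{document}
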